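\documentclass{jltp}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\e}{\varepsilon}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\tr}{\mathrm{tr}\,}

\title{Total Energy of a Nearly Filled fcc Band: Is the Strong Ferromagnet of the Gutzwiller Method the True Minimum?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\runninghead{}{Total energy of a nearly filled fcc band}

\begin{document}
\maketitle

\begin{abstract}
The total energy versus magnetic moment is determined rigorously, to leading order in the hole density $n$, for the minimal model of $Ni$: the nearest-neighbor Hubbard model on the three-dimensional fcc lattice. For every $U>0$ the ground state energy is asymptotically $4\pi^2n^2/(3\ln(1/n))$, the energy of the strong ferromagnet. In all states of this energy the mean square magnetization reaches its saturation value on the length scale $n^{-1/2}$. Flow of charge to an unhybridized $s$, $p$ band is included, and the repulsive part of the total energy curve is obtained in closed form.
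\end{abstract}

\section{INTRODUCTION}

Ohm {\em et al.}\cite{ohm} combined the multi-band Gutzwiller method\cite{bwg} with density functional theory (DFT) to obtain the total energy $E_{tot}(\mu)$ of $Ni$ as a function of the moment $\mu$. They admitted charge flow between $d$ and $s$, $p$ orbitals, and estimated from DFT a repulsive term missing near the limit of strong ferromagnetism. The later self-consistent Gutzwiller DFT depends strongly on the double-counting correction.\cite{schick} The ghost Gutzwiller method converges to dynamical mean-field theory (DMFT).\cite{ghost} None of these schemes has a controlled error in three dimensions.

Even the sign of the condensation energy is at stake. As Kanamori observed,\cite{kanamori} holes interact through a $T$ matrix, and a large density of states makes that matrix small. For a single fcc band, ferromagnetism is supported by spin-flip trial states\cite{hanisch} and DMFT,\cite{ulmke} and the low-density route\cite{mh} is still under study.\cite{recent} The known theorems treat other situations, such as one carrier at $U=\infty$, flat bands, or specially constructed multi-band models.\cite{rigorous} For the simple cubic lattice the low-density energy is known rigorously, and it is that of a paramagnet.\cite{dilute} We know of no such result for the singular band edge of the fcc lattice.

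In this paper we first state that result and derive from it the total energy curve with charge flow. We then give the proof. The density of states diverges logarithmically and the $T$ matrix vanishes logarithmically, so the outcome depends on a pure number. We show that this number is large enough.

\section{GROUND STATE ENERGY FOR A NEARLY FILLED FCC BAND}
\subsection{General treatment}

The sites are the $V=L^3/2$ points $r\in(\mathbb Z/L\mathbb Z)^3$ with even coordinate sum, $L$ even. Momenta are taken modulo $2\pi\mathbb Z^3$ and $(\pi,\pi,\pi)$. A set $A$ of momenta has measure $|A|=\int_Ad^3k/4\pi^3$. For holes, with unit hopping and energies counted from the band edge,
\begin{align}
\hat H&=\sum_{k\sigma}\e(k)\,c^\dagger_{k\sigma}c_{k\sigma}+U\sum_r\hat n_{r\up}\hat n_{r\dn},\\
\e(k)&=4+4\sum_{v<w}\cos k_v\cos k_w
=16\prod_v\cos^2\frac{k_v}2+16\prod_v\sin^2\frac{k_v}2 .
\end{align}
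Let $e(n,\mu)$ be the ground state energy per site for $L\to\infty$, at hole density $n$ and moment $\mu=n_\up-n_\dn$. Let $e_0(n)$ be the energy of the fully polarized Fermi sea. The spin multiplet of this state contains every $\mu$, so $0\le e(n,\mu)\le e_0(n)$.

The band vanishes on the line $(\pi,0,z)$ and its two cubic images. These lines cross at the three {\em valleys} $X_v=\pi\mathbf e_v$. With $\{v,w,w'\}=\{1,2,3\}$,
\begin{equation}\label{near}
(1-C|p|^2)(4p_v^2+p_w^2p_{w'}^2)\le\e(X_v+p)\le4p_v^2+p_w^2p_{w'}^2 .
\end{equation}
For $x^{1/4}\le|p_w|\le\delta$, the set on which the right side is at most $x$ has cross section $\pi x/2|p_w|$. There are six choices of $(v,w)$. The centers of the valleys contribute a volume $O(x)$. So do the remaining parts of the lines, where the transverse Hessian is positive. Letting $x\to0$ and then $\delta\to0$ gives
\begin{equation}\label{dos}
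|\{\e\le x\}|=(1+o(1))\,\frac{3}{8\pi^2}\,x\ln\frac1x .
\end{equation}
We define a small energy $E$ and the quantities $\ell$, $n_*$ by
\begin{equation}
n=\frac{3E\ell}{4\pi^2},\qquad \ell=\frac12\ln\frac1E,\qquad n_*=\frac n6 .
\end{equation}
Eq.~(\ref{dos}) then gives $e_0(n)=(3+o(1))En_*$.

\subsection{The total energy at fixed charge}

Write $\vec m(r)=c_r^\dagger\vec\sigma c_r$, and let $|q|$ be the maximum norm.

\begin{thm}\label{main}
Let $n\to0$ with $U\ln(1/n)\ge1600$. This includes every fixed $U>0$.

(a) Uniformly in $U$ and $|\mu|\le n$,
\begin{equation}
e(n,\mu)=(1+o(1))\,e_0(n)=(1+o(1))\,\frac{4\pi^2}{3}\,\frac{n^2}{\ln(1/n)} .
\end{equation}

(b) Any family of states with density $n$ and energy per site at most $(1+o(1))e_0(n)$ for $L\to\infty$ satisfies
\begin{equation}\label{order}
\liminf_{L\to\infty}\frac1{V^2}\sum_{|q|\le\sqrt n}
\Big\langle\Big|\sum_re^{iqr}\vec m(r)\Big|^2\Big\rangle\ge(1-o(1))\,n^2 .
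\end{equation}
\end{thm}

The left side of (\ref{order}) is the mean square of the spin density averaged over a length $n^{-1/2}$, that is, over about $n^{-1/2}$ holes. For the unpolarized Fermi sea it is only $O(n^{5/2})$.

The unpolarized sea has energy $2e_0(n/2)+Un^2/4$. Hence (a) fails if $U\ln(1/n)\le26<8\pi^2/3$, and the condition on $U$ is optimal up to its constant. Theorem \ref{main} is proved in Secs.~\ref{sint} and \ref{skin}.

\subsection{Incorporation of charge flow}

Following Ref.~\onlinecite{ohm}, we couple $s$, $p$ electrons to the $d$ band by an energy which is quadratic in the partial charges. We give them a constant density of states and omit hybridization. At fixed total charge their energy is then quadratic in $n$ and in their own moment, so that
\begin{equation}\label{etot}
E_{tot}(\mu)=\min_{n,\mu_d}\Big[e(n,\mu_d)+\frac\kappa2(n-n_0)^2+\frac{(\mu-\mu_d)^2}{2\chi}\Big].
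\end{equation}
Here $\chi$ is the $s$, $p$ spin susceptibility, and the charge stiffness $\kappa$ is assumed positive. Freezing the charges by chemical potentials corresponds to $\kappa=\infty$.

\begin{thm}\label{flow}
Fix $U,\kappa,\chi>0$. Let $n_0\to0$ with $\mu=O(n_0)$, and put $\Delta=\max(|\mu|-n_0,0)$. Then
\begin{equation}\label{curve}
E_{tot}(\mu)=\frac{\Delta^2}{2(\chi+1/\kappa)}+(1+o(1))\,e_0\Big(n_0+\frac{\Delta}{1+\kappa\chi}\Big).
\end{equation}
In a field $h=b\,n_0/\ln(1/n_0)$, with $b>0$ fixed but arbitrarily small, every minimum of $E_{tot}-h\mu$ satisfies $\mu_{min}/n_0\to1$.
\end{thm}

{\em Proof.} Let $\Phi$ be the sum of the two quadratic terms in (\ref{etot}). On the convex set $|\mu_d|\le n$, its minimum $\Phi_1$ is the first term of (\ref{curve}). It is attained at $n_1=n_0+\Delta/(1+\kappa\chi)$. Thus $\Phi_1\le E_{tot}\le\Phi_1+e_0(n_1)$.

Strong convexity gives $\Phi\ge\Phi_1+\kappa(n-n_1)^2/2$. Since $e_0(n_1)=o(n_1^2)$, a minimizer of (\ref{etot}) has $n=(1+o(1))n_1$. Theorem \ref{main}(a) now yields (\ref{curve}).

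In the field, compare $\mu_{min}$ with $\mu=n_0$. The bound $E_{tot}\ge\Phi_1$ forces $\Delta=o(n_0)$. Then (\ref{curve}) gives $h(n_0-\mu_{min})\le o(e_0(n_0))=o(hn_0)$. \hfill$\square$

\subsection{The contribution missing from the Gutzwiller curve}

For one band, the Gutzwiller energy\cite{bwg} $e_G$ is the minimum over the double occupancy $d$ of $\sum_\sigma[q_\sigma e_0(n_\sigma)+4(1-q_\sigma)n_\sigma]+Ud$, where
\[
\sqrt{q_\sigma}=\frac{\sqrt{(n_\sigma-d)(1-n+d)}+\sqrt{d(n_{-\sigma}-d)}}{\sqrt{n_\sigma(1-n_\sigma)}}\le1 .
\]
At $|\mu|=n$ it equals $e_0(n)$. By Theorem \ref{main}, whatever it misses at this point is of relative order $o(1)$.

Now fix $U$ and $|\mu|/n<1$, and put $d=\gamma^2n_\up n_\dn$. All terms are non-negative, so comparison with $\gamma=1$ shows that the optimal $\gamma$ is bounded. Then $1-q_\sigma=(1-\gamma)^2n_{-\sigma}+O(n^2)$. Minimizing $8(1-\gamma)^2+U\gamma^2$ and using $e\le e_0=o(n^2)$, we find
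\begin{equation}
e(n,\mu)-e_G(n,\mu)=\frac{2U}{8+U}\,(\mu^2-n^2)+o(n^2).
\end{equation}
The missing term thus rises quadratically with $\mu$. It includes the gain from tilting the moment, which a collinear calculation excludes.

\section{ANALYSIS OF THE INTERACTION ENERGY}\label{sint}
\subsection{The low-lying states}

It suffices to consider states of density $n$ and energy per site at most $nE$. Averaging over translations changes neither the energy nor (\ref{order}), so we take the state to be translation invariant.

Fix a small $\zeta>0$. Limits are taken in the order $L\to\infty$, $n\to0$, $\zeta\to0$. Constants $C$ are absolute. Constants $C'$ and terms $o(1)$ may depend on $\zeta$.

We write $\|A\|$ for the operator norm and $\|A\|_2=\av{A^\dagger A}^{1/2}$. A field without argument is taken at $r=0$. By Parseval's identity, $\av{A^\dagger B}=0$ if $A(r)$ and $B(r)$ have disjoint Fourier supports.

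For a set $A$ of momenta, $n(A)$ and $t(A)$ denote the density and the kinetic energy of the holes in $A$. We also put
\[
\psi_{A\sigma}(r)=V^{-1/2}\sum_{k\in A}e^{ikr}c_{k\sigma}.
\]
Then $\|\psi_{A\sigma}\|^2\to|A|$ and $\|\psi_{A\sigma}\|_2^2\le n(A)$.

{\em Cutoff.} The energy bound implies $\sum_{i\ge1}2^{i-1}n(\e>2^iE)\le n$. So there is a $\Lambda=2^i$, with $1\le i\le\lceil4/\zeta\rceil$, such that
\begin{equation}\label{cut}
\Lambda\,n(\e>\Lambda E)\le\zeta n/2 .
\end{equation}
Passing to subsequences, we keep $\Lambda$ fixed.

{\em Wires and arms.} Let $\eta<1/10$ be small, $\lambda=1+\eta+\eta^2$ and $I_j=\lambda^j[1,1+\eta]$. A {\em wire} $\alpha$ is the set of momenta $X_v+p$ with
\begin{equation}
\pm p_w\in I_j,\qquad \pm p_{w'}\in\sqrt E\,I_{l-j},\qquad
\e_\alpha\equiv4p_v^2+E\lambda^{2l}\le\Lambda E ,
\end{equation}
for one choice of the two signs and of integers $j$, $l$ satisfying
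\[
E^{1/4-\eta}\le\lambda^j\le E^\eta,\qquad \eta\le\lambda^l<\sqrt\Lambda .
\]
The wires with given $(v,w)$ form an {\em arm} $a$. The union of the six arms is called $\cS$.

The index $j$ takes $J=(\frac12-4\eta)\ell/\ln\lambda+O(1)$ values. We collect $l$ and the signs in a {\em channel} index $c$, and put $u_c=\lambda^l$. Then
\begin{equation}\label{omega}
|\alpha|=\frac{w_c}\pi\sqrt{\Lambda-u_c^2},\quad
w_c=\frac{E\eta^2u_c}{4\pi^2},\quad
\frac{Jw_c}{n_*}\to\omega_c=\frac{(1-8\eta)\eta^2}{\ln\lambda}\,u_c .
\end{equation}
As $\eta\to0$, the sum $\sum_c\omega_cF(u_c)$ is a Riemann sum for $4\int_0^{\sqrt\Lambda}F\,du$. Moreover $\omega_c\le u_c-u_c/\lambda$, so that
\begin{equation}\label{riem}
\sum_c\omega_cF(u_c)\le4\int_0^\infty F(u)\,du\qquad\mbox{for decreasing }F\ge0 .
\end{equation}

By (\ref{near}), $(1-o(1))\e_\alpha\le\e\le(1+\eta)^4\e_\alpha$ on $\alpha$. Hence $\cS\subset\{\e\le(1+\eta)^4\Lambda E\}$. By (\ref{dos}) and (\ref{omega}), the measures of both sets, divided by $n$, tend to $\Lambda$ as $n\to0$ and then $\eta\to0$. Each momentum holds at most two holes. In view of (\ref{cut}), we can therefore fix $\eta=\eta(\zeta)$ so that
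\begin{equation}\label{out}
\Lambda\,n(\cS^c)\le\zeta n .
\end{equation}

We record three geometric facts.
\begin{enumerate}
\item[(i)] On a wire, $|p_v|\le\sqrt{\Lambda E}/2$, $E^{1/4-\eta}\le|p_w|\le2E^\eta$, and $E^{1/2-\eta}/C'\le|p_{w'}|\le C'E^{1/4+\eta}$.
\item[(ii)] The gap between $I_j$ and $I_{j+1}$ is $\eta^2\lambda^j$. Within an arm, distinct intervals of one coordinate are therefore at least $E^{1/2-\eta}/C'\gg\sqrt n$ apart. So are any two distinct wires.
\item[(iii)] Within an arm, each interval belongs to at most $C'$ wires, and their indices $j$ differ by at most $C'$.
\end{enumerate}

\subsection{Scattering of two holes from different valleys}

Kanamori's $T$ matrix at total momentum $K$ is $(U^{-1}+G(K))^{-1}$. We use the regularized pair propagator
\begin{equation}
G(K)=\int\frac{d^3k}{4\pi^3}\,\frac1{\max(\e(k)+\e(K-k),E)} .
\end{equation}

\begin{lem}\label{pair}
Let $K=X_1+X_2+Q$, with $|Q|\le4E^\eta$ and $Q_\perp=(Q_1^2+Q_2^2)^{1/2}\ge\sqrt E$. Then, uniformly in $Q$,
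\[
G(K)\le\frac1{4\pi}\ln\frac1{Q_\perp}+o(\ell).
\]
\end{lem}

{\em Proof.} Note that $X_1+X_2\equiv X_3$. Put $k=Q/2+q$, $A_v=\cos(Q_v/2)\cos q_v$ and $B_v=\sin(Q_v/2)\sin q_v$. Then $F=\e(k)+\e(K-k)$ equals
\[
F=8\,[\,1+A_1A_2+B_1B_2-(A_1+A_2)B_3-(B_1+B_2)A_3\,].
\]
For $Q=0$ it vanishes only on the line $q=(\pi,0,z)$, $0\le z<2\pi$. Fix a small $\delta$ and consider the tube $q=(\pi+x,y,z)$, $x^2+y^2\le\delta^2$. For small $n$, its exterior contributes at most a constant $C_\delta$ to $G$. Inside the tube,
\begin{align*}
F={}&(2x+Q_1\cos z)^2+(2y-Q_2\cos z)^2+Q_\perp^2\sin^2z\\
&+O\big(\delta(x^2+y^2+Q_\perp^2)\big),
\end{align*}
and the Hessian in $(x,y)$ is $8\cdot\mathbf 1+O(\delta)$.

At fixed $z$, the minimum $F_z$ over the disc is thus at least $Q_\perp^2(\sin^2z-C\delta)$. By convexity, $F\ge F_z+(4-C\delta)R^2$, where $R$ is the distance from the minimizing point. The integral over the disc is therefore at most
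\[
\frac\pi{4-C\delta}\Big(1+\ln\frac1{\max(F_z,E)}\Big).
\]
We have $F_z\ge\delta Q_\perp^2$ except on a set of $z$ of length $O(\sqrt\delta)$. On that set the logarithm is at most $2\ell$. Integration over $z$ gives
\[
G(K)\le\frac1{4\pi^3}\cdot2\pi\cdot\frac\pi4\cdot2\ln\frac1{Q_\perp}+C\sqrt\delta\,\ell+C_\delta .
\]
Since $\delta$ is arbitrary, the claim follows. \hfill$\square$

\medskip
For two arms $a=(v,w)$ and $b=(\bar v,\bar w)$ define
\begin{equation}
g_{ab}=\begin{cases}0&v=\bar v,\\ 1&v\ne\bar v,\ w=\bar w,\\ 2&v\ne\bar v,\ w\ne\bar w,\end{cases}
\qquad \tau_{ab}=\frac{12}{\ell}\,g_{ab}.
\end{equation}
Every row of $g$ sums to $7$. The singlet pair fields are
\[
B_{ab}=\psi_{a\dn}\psi_{b\up}+\psi_{b\dn}\psi_{a\up}.
\]

Take $a$ in valley 1 and $b$ in valley 2, and let $X_1+X_2+Q$ be a total momentum occurring in $B_{ab}$. By (i), $|Q_2|>E^{1/4}$ if $a=(1,2)$, while $\sqrt E<|Q_2|<E^{1/4}$ if $a=(1,3)$. In the same way $|Q_1|$ identifies $b$. Other pairs of valleys have total momentum near $X_1$ or $X_2$. Pairs from a single valley have total momentum near $0$.

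Thus the twelve fields $B_{ab}$ with $g_{ab}>0$ have disjoint Fourier supports. On these supports, $\ln(1/Q_\perp)\le\ell/g_{ab}$. Lemma \ref{pair} and cubic symmetry give there
\begin{equation}\label{tG}
\tau_{ab}\,G(K)\le3/\pi+o(1)<0.96 .
\end{equation}

\subsection{The effective interaction}

Let $d=\av{\hat n_\up\hat n_\dn}$, $\cH=\{\e>2\Lambda E\}$ and
\[
W=\sum_{a<b}\tau_{ab}\av{B_{ab}^\dagger B_{ab}} .
\]
The next lemma carries the two-hole estimate over to the many-body state. It uses completion of the square, a method developed for the ordinary dilute Fermi gas in Ref.~\onlinecite{ghns}.

\begin{lem}\label{dyson}
$Ud+t(\cH)\ge W-C\zeta nE$.
\end{lem}

{\em Proof.} Put $Y=\sum_{a<b}\tau_{ab}B_{ab}$. The disjointness of the supports gives
\[
\av{Y^\dagger\psi_{\cS\dn}\psi_{\cS\up}}=W,\qquad \|Y\|_2^2\le24\,W/\ell .
\]
With $\cL=\cH^c$ and $\cR=\cL\setminus\cS$,
\begin{align*}
\psi_{\cS\dn}\psi_{\cS\up}&=c_\dn c_\up-B'-\psi_{\cH\dn}\psi_{\cH\up},\\
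B'&=\psi_{\cL\dn}\psi_{\cH\up}-\psi_{\cL\up}\psi_{\cH\dn}+\psi_{\cL\dn}\psi_{\cR\up}-\psi_{\cS\up}\psi_{\cR\dn}.
\end{align*}
We estimate the three terms in turn.

Since $E<n$, we have $U\ell\ge800$. Therefore
\begin{equation}\label{d1}
2|\av{Y^\dagger c_\dn c_\up}|\le Ud+\|Y\|_2^2/U\le Ud+0.03\,W .
\end{equation}

In each term of $B'$ the left factor has operator norm at most $C\sqrt{\Lambda n}$. Hence $\|B'\|_2^2\le C\Lambda n\,n(\cS^c)\le C\zeta n^2$, and
\begin{equation}\label{d2}
2|\av{Y^\dagger B'}|\le0.01\,W+C\zeta nE .
\end{equation}

For the last term define
\begin{align*}
\phi_{s\sigma}(r)&=V^{-1/2}\sum_{k\in\cH}e^{ikr-s\e(k)}c_{k\sigma},\\
T_{k\sigma}&=\sqrt{\frac{\e(k)}V}\int_0^\infty ds\,e^{-s\e(k)}\sum_re^{-ikr}\phi^\dagger_{s,-\sigma}(r)Y(r).
\end{align*}
From $\psi_{\cH\dn}\psi_{\cH\up}=-\int_0^\infty\partial_s(\phi_{s\dn}\phi_{s\up})\,ds$ we obtain
\[
\sum_rY^\dagger(r)\psi_{\cH\dn}(r)\psi_{\cH\up}(r)
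=\sum_{k\in\cH}\sqrt{\e(k)}\,\big(T_{k\up}^\dagger c_{k\up}-T_{k\dn}^\dagger c_{k\dn}\big).
\]
The Schwarz inequality and $T^\dagger T\le\{T^\dagger,T\}$ give
\begin{equation}\label{d3}
2|\av{Y^\dagger\psi_{\cH\dn}\psi_{\cH\up}}|\le t(\cH)+\frac1V\sum_{k\in\cH,\sigma}\av{\{T^\dagger_{k\sigma},T_{k\sigma}\}} .
\end{equation}
The fields $\phi$ commute with $Y$ and $Y^\dagger$. With primes marking a second set of arguments,
\[
\{Y^\dagger\phi,\phi'^\dagger Y'\}=\{\phi,\phi'^\dagger\}Y^\dagger Y'+\phi'^\dagger[Y',Y^\dagger]\phi .
\]

Let $Y_K=V^{-1/2}\sum_re^{-iKr}Y(r)$. The first part contributes to (\ref{d3}) the amount
\[
\frac2{V^2}\sum_{k,k'\in\cH}\frac{\e(k)}{(\e(k)+\e(k'))^2}\,\av{Y^\dagger_{k+k'}Y_{k+k'}} .
\]
Symmetrize in $k$ and $k'$. The coefficient of $V^{-1}\av{Y_K^\dagger Y_K}$ is then at most a Riemann sum for $G(K)$, and these sums converge uniformly in $K$. By (\ref{tG}) the contribution is at most $0.96\,W$.

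The second part contributes
\begin{equation}\label{comm}
\sum_\sigma\int_0^\infty\!\!\int_0^\infty ds\,ds'\sum_rD_{s+s'}(r)\,
\av{\phi^\dagger_{s'\sigma}(0)[Y(0),Y^\dagger(r)]\phi_{s\sigma}(r)},
\end{equation}
where $D_s(r)=V^{-1}\sum_{k\in\cH}\e(k)e^{ikr-s\e(k)}$. We need three bounds.

First, $\|\phi_{s\sigma}\|_2\le e^{-2\Lambda Es}\,n(\cH)^{1/2}$.

Second, by (\ref{dos}) the part of $\cH$ below any energy $x$ has measure at most $C\ell x$. Parseval's identity then gives $\sum_r|D_s(r)|^2\le C\ell s^{-3}$.

Third, each term of $[Y(0),Y^\dagger(r)]$ consists of a coefficient $O(\ell^{-2})$, two fields of norm at most $C\sqrt{\Lambda n}$, and one anticommutator $\{\psi_{a\sigma}(0),\psi^\dagger_{a\sigma}(r)\}$. The squared modulus of the anticommutator sums over $r$ to $|a|\le C\Lambda n$. Thus
\[
\Big(\sum_r\|[Y(0),Y^\dagger(r)]\|^2\Big)^{1/2}\le C\ell^{-2}(\Lambda n)^{3/2}.
\]

Since $n\le E\ell$, the modulus of (\ref{comm}) is at most
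\[
C(\Lambda E)^{3/2}n(\cH)\int_0^\infty s^{-1/2}e^{-2\Lambda Es}ds\le C\Lambda E\,n(\cH)\le C\zeta nE .
\]
Adding (\ref{d1}), (\ref{d2}) and (\ref{d3}) gives $2W\le Ud+t(\cH)+W+C\zeta nE$. \hfill$\square$

\medskip
Next we express $W$ by charge and spin densities. Let $\rho^\nu_{\alpha\alpha'}=\psi_\alpha^\dagger\sigma^\nu\psi_{\alpha'}$ for $\nu=0,\dots,3$, with $\sigma^0=1$. Define
\[
N_a=\frac1{n_*}\sum_{\alpha\subset a}\rho^0_{\alpha\alpha},\qquad
\vec M_a=\frac1{n_*}\sum_{\alpha\subset a}\vec\rho_{\alpha\alpha},\qquad P_{ab}=\frac{g_{ab}}7 .
\]
For two disjoint sets of momenta, direct multiplication gives
\begin{equation}\label{singlet}
B_{\alpha\beta}^\dagger B_{\alpha\beta}=\tfrac12\big(\rho^0_{\alpha\alpha}\rho^0_{\beta\beta}-\vec\rho_{\alpha\alpha}\cdot\vec\rho_{\beta\beta}\big).
\end{equation}
In particular, every term of the following sum is non-negative:
\[
\Sigma=\frac14\sum_{a,b}P_{ab}\,\av{N_aN_b-\vec M_a\cdot\vec M_b}.
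\]

\begin{lem}\label{diag}
$W=En_*(\theta\,\Sigma+o(1))$, where $\theta=21/(2\pi^2)>1.06$.
\end{lem}

{\em Proof.} Apply (\ref{singlet}) to two whole arms. This expresses $W$ by the quantities $\av{\rho_a\rho_b}$, where $\rho_a=\sum_{\alpha,\alpha'\subset a}\rho_{\alpha\alpha'}$ and $\nu$ is suppressed. The terms diagonal in both wire indices give $84\,n_*^2\Sigma/\ell=En_*\theta\,\Sigma$. We show that the others sum to $o(n_*^2)$.

Let $a$ and $b$ lie in valleys 1 and 2. The field $\rho_b$ carries only momenta with $|q_2|\le\sqrt{\Lambda E}$. By (ii), only pairs $\alpha,\alpha'$ with the same $p_2$ interval contribute. Likewise only pairs $\beta,\beta'\subset b$ with the same $p_1$ interval contribute. Call the restricted sums $\rho'_a$ and $\rho'_b$. By (iii), each has at most $C'J$ terms, of norm at most $C'E$.

If $\alpha\ne\alpha'$ occurs in $\rho'_a$, the two $p_3$ intervals are distinct and at comparable distance $s_\alpha$ from zero. By (ii) and (iii), $\rho_{\alpha\alpha'}$ then has Fourier support in the shell $s_\alpha/C'\le|q_3|\le C's_\alpha$. Let $\Pi_\alpha$ project onto this shell. The $s_\alpha$ run through a geometric progression with bounded multiplicity, so each $q$ lies in at most $C'$ shells. Hence
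\begin{align*}
\sum_{\alpha\ne\alpha'}|\av{\rho_{\alpha\alpha'}\rho'_b}|
&\le C'E\sum_\alpha\|\Pi_\alpha\rho'_b\|_2\\
&\le C'E\sqrt J\,\|\rho'_b\|_2\le C'J^{3/2}E^2=o(n_*^2).
\end{align*}
Only the diagonal part of $\rho'_a$ remains. The same argument, with $a$ and $b$ exchanged, removes the terms $\beta\ne\beta'$. \hfill$\square$

\section{KINETIC ENERGY AND SPIN ALIGNMENT}\label{skin}
\subsection{A Thomas--Fermi bound for one arm}

We must bound the kinetic energy with the exact Thomas--Fermi constant, for arbitrary correlations and spin textures. We use two published theorems.

{\em St{\o}rmer.}\cite{stormer} A permutation invariant state on the infinite tensor power of a unital $C^*$ algebra is a mixture $\int\varphi^{\otimes\infty}d\mathbb P(\varphi)$, with a unique probability measure $\mathbb P$. The use of this theorem for mean-field limits goes back to Ref.~\onlinecite{fsv}.

{\em Laptev and Weidl.}\cite{lw} Let $\mathcal V(y)\ge0$ be a square integrable matrix function on the line. Then the negative eigenvalues $-\lambda_i$ of $-\partial_y^2-\mathcal V$ satisfy
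\begin{equation}\label{LW}
\sum_i\lambda_i^{3/2}\le\frac3{16}\int\tr\mathcal V^2\,dy .
\end{equation}

\begin{lem}\label{TF}
For every arm, $t(a)\ge En_*\big(\frac14\av{N_a^2+\vec M_a^2}-o(1)\big)$.
\end{lem}

{\em Proof.} It suffices to show that every sequence $n\to0$ has a subsequence on which the claim holds.

At fixed $n$, let the states converge locally as $L\to\infty$. All quantities in the lemma are expectations of polynomials in finitely many fields. The wave functions of these fields converge in $\ell^2$, since they converge pointwise and their norms converge. So we may work with a translation invariant state of the infinite lattice.

{\em Identical copies.} Let $\mathfrak h=\bigoplus_c\mathfrak h_c$, where $\mathfrak h_c\subset L^2(\mathbb R;\mathbb C^2)$ consists of the functions with Fourier support in $\xi^2\le\Lambda-u_c^2$. This space does not depend on $n$. Let $f_{c\sigma}(y)$ be its fermion fields. They are bounded and smooth in $y$.

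For each $j$, map $h\in\mathfrak h_c$ to the function $w_c^{-1/2}\hat h(2p_v/\sqrt E)$ on the wire $(j,c)$. With $\|h\|^2=\int|\hat h|^2d\xi/2\pi$, these maps are $J$ isometries of $\mathfrak h$ with orthogonal ranges. They yield $J$ commuting copies of the even fermion algebra $\mathfrak A$ over $\mathfrak h$. Since $\mathfrak A$ is nuclear, we obtain a state on $\mathfrak A^{\otimes J}$.

In these terms $\psi_{\alpha\sigma}(0)=\sqrt{w_c}\,f^{(j)}_{c\sigma}(0)$. Up to $o(1)$ in norm, $N_a$ and $\vec M_a$ are therefore the averages over $j$ of $\sum_c\omega_cf_c^\dagger\sigma^\nu f_c$ at $y=0$. Also $\e_\alpha=E(\xi^2+u_c^2)$. Thus $t(a)/En_*$ is, up to $o(1)$, at least the expected average over $j$ of
\[
\mathcal K(y)=\sum_c\omega_c\big(\partial_yf_c^\dagger\,\partial_yf_c+u_c^2f_c^\dagger f_c\big)
\quad\mbox{at }y=0 .
\]
The lattice translation $2\mathbf e_v$ shifts $y$ by $\sqrt E$ in all copies at once.

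{\em The limit $n\to0$.} Symmetrize the state over the copies, which does not change these averages. Since $J\to\infty$, a subsequence converges weakly to a permutation invariant state on $\mathfrak A^{\otimes\infty}$. Shifts act norm continuously on each observable, and $\sqrt E\to0$. The limit is therefore invariant under all simultaneous shifts of $y$. By uniqueness, its St{\o}rmer measure $\mathbb P$ is shift invariant too.

For a state $\varphi$ on $\mathfrak A$, let $\gamma_c$ be the block of its one-particle density matrix in channel $c$. It obeys $0\le\gamma_c\le1$ on $L^2(\mathbb R;\mathbb C^2)$. Put $k(y)=\varphi(\mathcal K(y))$, and define the $2\times2$ matrix $\varrho(y)=\sum_c\omega_c\gamma_c(y,y)$. Products of two operators from the same copy have total weight $1/J$, so
\[
\av{N_a^2+\vec M_a^2}\to\mathbb E\sum_\nu\big(\tr\sigma^\nu\varrho(0)\big)^2=2\,\mathbb E\,\tr\varrho(0)^2 ,
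\]
where $\mathbb E$ is the mean over $\mathbb P$. It remains to prove that $\mathbb E\,k(0)\ge\frac12\mathbb E\,\tr\varrho(0)^2$.

{\em The one-dimensional estimate.} Take a smooth function $0\le\vartheta\le1$ of compact support, and put $\mathcal V=\vartheta^2\varrho$. Since $0\le\vartheta\gamma_c\vartheta\le1$, eqs.~(\ref{riem}) and (\ref{LW}) give
\begin{align*}
\sum_c\omega_c\mathrm{Tr}\big[(-\partial_y^2+u_c^2-\mathcal V)\,\vartheta\gamma_c\vartheta\big]
&\ge-\sum_{i,c}\omega_c(\lambda_i-u_c^2)_+\\
&\ge-\frac83\sum_i\lambda_i^{3/2}\ge-\frac12\int\tr\mathcal V^2 .
\end{align*}
The potential term on the left equals $-\int\tr\mathcal V^2$. After an integration by parts,
\[
\int\big(\vartheta^2k-\vartheta\vartheta''\,\tr\varrho\big)\ge\frac12\int\vartheta^4\,\tr\varrho^2 .
\]
Taking the mean and using shift invariance,
\[
\mathbb E\,k(0)\int\vartheta^2+\mathbb E\,\tr\varrho(0)\int\vartheta'^2\ge\frac12\,\mathbb E\,\tr\varrho(0)^2\int\vartheta^4 .
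\]
Let $\vartheta$ equal $1$ on a growing interval, with edges of fixed shape, and divide by its length. \hfill$\square$

\subsection{The total energy}

We now prove Theorem \ref{main}(a). The arms and $\cH$ are disjoint, so
\[
\av{\hat H}/V\ge\sum_at(a)+t(\cH)+Ud .
\]
The matrix $P$ is symmetric with unit row sums. Therefore
\[
\frac14\sum_a\av{N_a^2+\vec M_a^2}+\Sigma=\frac18\sum_{a,b}P_{ab}\av{(N_a+N_b)^2+(\vec M_a-\vec M_b)^2}.
\]
Write $x^2=(x-2)^2+4x-4$ for $x=N_a+N_b$. By (\ref{out}), $\sum_a\av{N_a}\ge6(1-\zeta)$. Lemmas \ref{dyson}, \ref{diag} and \ref{TF} then give
\begin{align}\label{sos}
\frac{\av{\hat H}}{VEn_*}\ge3&+\frac18\sum_{a,b}P_{ab}\av{(N_a+N_b-2)^2+(\vec M_a-\vec M_b)^2}\nonumber\\
&+(\theta-1)\Sigma-C\zeta-o(1).
\end{align}
The sum and $\Sigma$ are non-negative, $\theta>1$, and $\zeta$ is arbitrary. Hence $e(n,\mu)\ge(3-o(1))En_*$, which matches the upper bound $e_0(n)$. The estimates do not involve $\mu$, and $U$ entered only through $U\ell\ge800$. This proves (a).

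\subsection{The magnetic moment}

For the states of Theorem \ref{main}(b), each non-negative term in (\ref{sos}) is $O(\zeta)$ for small $n$. The graph $P_{ab}>0$ is connected and each vertex lies in a triangle. So, for all $a$ and $b$,
\[
\|N_a-1\|_2\le C\sqrt\zeta,\qquad \|\vec M_a-\vec M_b\|_2\le C\sqrt\zeta .
\]
Lemma \ref{TF} gives $\|\vec M_a\|_2\le C$. Together with $\Sigma=O(\zeta)$, this yields $\av{\vec M_a\cdot\vec M_b}=1+O(\sqrt\zeta)$ for all $a$ and $b$.

Fix an arm $a$. Let $\vec Z$ be obtained from $\vec M_a$ by the Fourier multiplier $\prod_v(1-|q_v|/\sqrt n)_+$. This is convolution with a non-negative Fej\'er kernel of unit sum, so $\|\vec Z\|\le C\Lambda$.

The multiplier differs from $1$ by at most $\sum_vh_v$, where $h_v=\min(1,|q_v|/\sqrt n)$. For an arm $b$ of valley $v$, the field $\vec M_b$ has Fourier support in $|q_v|\le\sqrt{\Lambda E}=o(\sqrt n)$. Hence
\[
\|h_v\vec M_a\|_2\le\|\vec M_a-\vec M_b\|_2+\|h_v\vec M_b\|_2\le C\sqrt\zeta+o(1).
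\]
Each valley thus makes the spin density rigid along its own axis. It follows that $\|\vec Z-\vec M_a\|_2\le C\sqrt\zeta$ and $\|\vec Z\|_2=1+O(\sqrt\zeta)$.

Now insert $c=\psi_\cS+\psi_{\cS^c}$ into $\av{\vec Z\cdot\vec m}$. By (ii), terms with two different wires vanish, so
\[
\av{\vec Z\cdot\psi_\cS^\dagger\vec\sigma\psi_\cS}=n_*\sum_b\av{\vec Z\cdot\vec M_b}=n\,(1+O(\sqrt\zeta)).
\]
The field $\psi_{\cS^c}$ commutes with $\vec Z$. The term containing it twice is at most $C\Lambda n(\cS^c)\le C\zeta n$.

Each component $Z$ of $\vec Z$ is the second quantization of a one-particle operator of norm at most $\max_\alpha|\alpha|/n_*=o(1)$. Thus $\|[Z,\psi_{\cS\sigma}]\|=o(\sqrt n)$, and both $\|\psi_{\cS\sigma}Z\|_2$ and $\|Z\psi_{\cS\sigma}\|_2$ are at most $C\sqrt{\Lambda n}$. The two mixed terms are therefore at most $C(\Lambda n\,n(\cS^c))^{1/2}\le C\sqrt\zeta\,n$.

Let $\Pi$ be the Fourier projection onto $|q|\le\sqrt n$. We have shown that
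\[
n\,(1-C\sqrt\zeta)\le|\av{\vec Z\cdot\vec m}|=|\av{\vec Z\cdot\Pi\vec m}|\le\|\vec Z\|_2\,\|\Pi\vec m\|_2 .
\]
The quantity $\|\Pi\vec m\|_2^2$ is the normalized sum in (\ref{order}). Letting $\zeta\to0$ proves (b). \hfill$\square$

\section{CONCLUDING REMARKS}

For a nearly filled fcc band, the strong ferromagnet has the exact ground state energy to leading order in the hole density. This holds in three dimensions, for every $U>0$, and in competition with all many-body states. The reason is scattering between different $X$ valleys. Its Stoner number is independent of $U$, and the lower estimate $21/(2\pi^2)$ used here already exceeds one.

For this model, eq.~(\ref{curve}) settles the two points which Ref.~\onlinecite{ohm} treated approximately. The repulsive part of $E_{tot}(\mu)$ starts at the limit of strong ferromagnetism and is quadratic in the excess moment. Charge flow lowers its curvature from $1/\chi$ to $1/(\chi+1/\kappa)$ and leaves $\mu_{min}=n_0$ unchanged to leading order.

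The model has one $d$ orbital and no hybridization, so we obtain no new value for the moment of real $Ni$. The error terms come without a rate. We have also not proved exact saturation, or order at infinite distance, for fixed $n>0$.

\end{document}
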